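# Exact Multi-Time Results on Sinai's Diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine the joint law, at any number of times, of the position, energy, running maximum and running minimum of a particle diffusing in a one-dimensional random force field. The result holds in the Sinai scaling regime, with or without a weak bias, and includes the joint law of the first passage times to any finite set of points. The limit is represented by a Markov process with an explicit transition law, and all its multi-time Laplace transforms are elementary functions. Kesten's density and the known first passage and aging formulae are special cases. The derivation is rigorous.

## 1 Introduction

Sinai [1] showed that a walker in a one-dimensional random force field travels a distance of order $\log^2t$ in time $t$. The limiting density was found by Kesten [2] and Golosov [3], and localisation in the continuum model was proved by Schumacher [4] and Brox [5]. Comtet and Dean [6] obtained this density and the first passage distributions from a Riccati representation, and showed how thermal probabilities become zero-one laws. Their formulae involve a single time, and they named quantities depending on several times as the next problem. The one-time theory has since been sharpened by a local limit theorem [7] and by heat kernel estimates [8].

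Less is known for several times. Le Doussal, Monthus and Fisher [9] computed the law of the position at two times, the statistics of its jumps, and the one-time law of the maximum, by a non-rigorous real space renormalization group. Monthus and Le Doussal [10] included the energy at one time, and at two times when there is a wall at the origin. On the rigorous side, Dembo, Guionnet and Zeitouni [11] found the probability that the rescaled position is the same at two times, and Cheliotis [12] found the law of its sign changes. To our knowledge there is no formula, rigorous or not, for the position at three or more times, for the maximum at two times, or for the position jointly with both extremes.

In this paper we compute all of these laws. We use Kesten's comparison of the two sides of the origin, whose separate Markov structure was noted in [11], and Brownian exit formulae of the kind used at one time in [10]. The new step is to stop reading the potential at the two ends of the region that the particle has visited. Beyond these ends the potential is fresh, and its future effect depends on the past only through a sign and one real number.

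The particle obeys

$$\frac{dX_t}{dt}=\eta_t-\phi'(X_t),\qquad X_0=0,\tag{1}$$

with $\langle\eta_t\eta_{t'}\rangle=2\delta(t-t')$. More precisely, $X$ is the diffusion with generator $e^{\phi}\partial_xe^{-\phi}\partial_x$, where $\phi$ is continuous and $\phi(0)=0$. Angled brackets denote thermal averages, while $\mathbb E$ and $\mathbb P$ refer to the disorder.

Put $\lambda=\log t$. We assume only that $V_\lambda(x)=\phi(\lambda^2x)/\lambda$ converges in law, uniformly on compact sets, to
$$W(x)=B(x)-2\gamma x,$$
where $B$ is a two-sided Brownian motion with $\mathbb EB(x)^2=2|x|$. The white noise force of [6] gives $\gamma=0$, and an added constant force $2\gamma/\lambda$ gives the weakly biased model. The Arrhenius law suggests that a barrier $\lambda r$ is crossed in time $t^r$, so we study

$$\mathcal X_\lambda(r)=\Big(-\frac{\min_{s\le t^r}X_s}{\lambda^2},\ \frac{X_{t^r}}{\lambda^2},\ \frac{\max_{s\le t^r}X_s}{\lambda^2},\ \frac{\phi(X_{t^r})}{\lambda}\Big).\tag{2}$$

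Our main result is the following.

*For every $n$ and all $0<r_1<\dots<r_n$, the vector $(\mathcal X_\lambda(r_j))_{j\le n}$ converges in law as $t\to\infty$, and its thermal fluctuations vanish. With one variable adjoined, the limit is a Markov process with transition law (12), (13). Its $n$-time Laplace transform is given by (17), a finite sum of products of elementary matrices of size at most $n+1$. These formulae are for $\gamma=0$, and (27) extends them to every $\gamma$.*

## 2 Mathematical Formalism

**The visited interval.** For each side $\nu=\pm$ let $W_\nu(x)=W(\nu x)$, $x\ge0$, and let $\tau^\nu(c)$ be the first point at which $W_\nu$ equals $c$. For $r>0$ set

$$d_r^\nu=\inf\Big\{x:W_\nu(x)-\min_{[0,x]}W_\nu=r\Big\},\qquad A_r^\nu=\max_{[0,d_r^\nu]}W_\nu .\tag{3}$$

We say that $W_\nu$ first makes a *rise* $r$ at $d_r^\nu$. The variables $A_r^\pm$ are independent with continuous laws. Let $a_r$ be the smaller of them and $\sigma=\sigma_r$ its side. Let $b_r$ be the point between $0$ and $\sigma d_r^\sigma$ where $W$ is least, and define

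$$\xi_r^{\sigma}=d_r^\sigma,\qquad \xi_r^{-\sigma}=\tau^{-\sigma}(a_r),\qquad h_r=a_r-W(b_r)\ge r.\tag{4}$$

The two ends of $I_r=[-\xi_r^-,\xi_r^+]$ lie at heights $r$ and $h_r$ above the bottom $b_r$. Since $\xi_r^{-\sigma}<d_r^{-\sigma}$, we have

$$a_r-r<W_{-\sigma}(x)<a_r\qquad\text{for }0\le x<\xi_r^{-\sigma}.\tag{5}$$

For fixed $r$, almost surely $b_r$ is unique and non-zero, and $W_\nu$ exceeds $W_\nu(\xi_r^\nu)$ at points arbitrarily close beyond $\xi_r^\nu$. This holds for every $\gamma$, because the laws of $W$ on a bounded interval are equivalent. We put
$$Z_r=(\xi_r^-,\ b_r,\ \xi_r^+,\ W(b_r)).$$

**Reduction to the potential.** We first show that $\mathcal X_\lambda(r)$ is close to $Z_r$. For the position this is known [4, 5, 13]. The argument is of a standard kind, and we give it because we also need the extremes.

Fix $W$ with the properties above, and continuous functions $V=V_\lambda$ converging to $W$ uniformly on compact sets. The process $Y_s=\lambda^{-2}X_{\lambda^4s}$ has generator $e^{\lambda V}\partial e^{-\lambda V}\partial$ and is observed at time $s_\lambda=e^{\lambda r}/\lambda^4$. Call an event *negligible* if its thermal probability is $O(e^{-c\lambda})$ for some $c>0$. Let $T_y$ be the hitting time of $y$ by $Y$, and let
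$$D(l,m)=\max_{l\le z\le y\le m}\big(W(y)-W(z)\big).$$
For a start at $x\in(l,m)$ we have three estimates, together with their mirror images.

(i) If $\max_{[l,x]}W>\max_{[x,m]}W$, then $\{T_l<T_m\}$ is negligible. Its probability is $\int_x^me^{\lambda V}/\int_l^me^{\lambda V}$.

(ii) If $D(l,m)<r$, then $\{T_l\wedge T_m>s_\lambda\}$ is negligible. The mean exit time is at most the mean of $T_m$ with a reflecting wall at $l$, which is
$$\int_x^mdy\int_l^ydz\,e^{\lambda(V(y)-V(z))}\le e^{\lambda(D(l,m)+o(1))}.$$

(iii) If $D(x,m)>r$, then $\{T_m\le s_\lambda\}$ is negligible. A reflecting wall at $x$ can only shorten $T_m$. With that wall $\langle e^{-T_m/s_\lambda}\rangle=1/f(m)$, where
$$f(m)=1+\frac1{s_\lambda}\int_x^mdy\int_x^ydz\,e^{\lambda(V(y)-V(z))}f(z).$$
As $f\ge1$, this gives $f(m)\ge e^{\lambda(D(x,m)-r+o(1))}$.

By symmetry take $\sigma_r=+$. Drop the index $r$ and let $\varepsilon$ be small. The next four statements hold outside negligible events.

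First, take $l=-\xi^--\varepsilon$ and $m=\xi^+-\varepsilon>b$. Then $\max_{[l,0]}W>a\ge\max_{[0,m]}W$. Also $D(l,m)<r$: for $z\ge0$ this follows from the definition of $d^+$, and for $z<0$ from (5) and continuity. By (i) and (ii) the particle reaches $m$, and hence $b$, before it reaches $l$ and before time $s_\lambda$.

Second, between $b$ and either end of $\Lambda=[l,\xi^++\varepsilon]$ there is a point at height more than $r$ above $b$. By (iii), applied at time $T_b$, the particle stays in $\Lambda$ up to time $s_\lambda$.

Third, take $l'=-\xi^-+\varepsilon$, choose $c$ with $\max_{[l',0]}W<c<a$, and put $m'=\tau^+(c)<d^+$. By (5) and the definition of $d^+$, the values of $W$ on $[l',m']$ lie in $(c-r,c]$. By (i) and (ii) the particle reaches $l'$ before time $s_\lambda$.

Fourth, between times $T_b$ and $s_\lambda$ the particle agrees with the process reflected at the ends of $\Lambda$. That process has invariant law $\pi\propto e^{-\lambda V}$. Its chance of being to the right of $b+\varepsilon$ at a given time increases with the starting point, since two paths may be joined when they meet. Starting from $b$, this chance is therefore at most
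$$\pi(y>b+\varepsilon)/\pi(y\ge b),$$
whatever the time. The ratio is exponentially small because $b$ is the only minimiser of $W$ on $\Lambda$. The left side is treated in the same way, so $|Y_{s_\lambda}-b|\le\varepsilon$.

These statements, with the continuity of $W$, give for every $\varepsilon>0$

$$\big\langle\mathbf 1\{|\mathcal X_\lambda(r)-Z_r|>\varepsilon\}\big\rangle=O(t^{-c}),\qquad c=c(W,r,\varepsilon)>0.\tag{6}$$

By Skorokhod's representation, along any sequence of $\lambda$ we may assume that $V_\lambda\to W$ almost surely. Hence $(\mathcal X_\lambda(r_j))_j$ converges in law to $(Z_{r_j})_j$, and its thermal distribution concentrates at that point. It remains to find the law of $Z$. Until Section 5 we take $\gamma=0$.

**Two Brownian formulae.** For $p\ge0$ write

$$S_p(x)=\frac{\sinh x\sqrt p}{\sqrt p},\qquad C_p(x)=\cosh x\sqrt p,\qquad u_p(x)=\frac{C_p(x)}{S_p(x)},\tag{7}$$

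with $S_0(x)=x$. The *weight* of an event will mean the expectation, on that event, of $e^{-p\times\text{length}}$. If the potential starts at distance $w$ from one end of an interval of heights of width $\rho$, then exit through the other end has weight $S_p(w)/S_p(\rho)$.

We also use the decomposition at the first rise (the Lemma in §1 of Neveu and Pitman [14], rescaled to our variance). Let $\beta$ be the location and $-y$ the value of the minimum of $W_+$ on $[0,d_\rho^+]$. Then

$$\mathbb E\big[e^{-p\beta-\tilde p(d^+_\rho-\beta)};\,y\in dy\big]=\frac{e^{-u_p(\rho)y}}{S_{\tilde p}(\rho)}\,dy.\tag{8}$$

**The Markov property.** Up to a null set, $\{\sigma_r=+\}=\{\tau^-(A_r^+)<d_r^-\}$. This event is decided by $W_+$ stopped at $d_r^+$ and $W_-$ stopped at $\tau^-(A_r^+)$. Apply the strong Markov property to each side in turn, and argue likewise for $\sigma_r=-$. It follows that, given $I_r$ and the potential on it, the continuations

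$$U_\nu(x)=W_\nu(\xi_r^\nu+x)-W(b_r)$$

are independent Brownian motions. With $\sigma=\sigma_r$ and $h=h_r$, they start at

$$x_\sigma=r,\qquad x_{-\sigma}=h.$$

Moreover $\xi_r^\nu=d_r^\nu\wedge\inf\{x:W_\nu(x)>a_r\}$ almost surely, so $I_r$ increases with $r$. Thus $Z$ and $h$ at earlier levels are determined by the potential on $I_r$. The level $r=0$ is included by putting $\xi_0^\pm=b_0=h_0=0$, with either choice of $\sigma_0$.

**The transition law.** Fix $\rho>r$ and measure heights from $W(b_r)$. On $I_r$ all heights lie in $[0,h]$. Put $\hat A^\nu=A_\rho^\nu-W(b_r)\ge h$ and $\Delta^\nu=\xi_\rho^\nu-\xi_r^\nu$. If the bottom moves to a new point on side $\nu$, write

$$J=|b_\rho|-\xi_r^\nu,\qquad R=\xi_\rho^\nu-|b_\rho|,\qquad z=W(b_r)-W(b_\rho).$$

Then $\Delta^\nu=J+R$.

Suppose first that $h\ge\rho$. The path $U_\sigma$ makes a rise $\rho$ without exceeding $\rho$. So $\sigma_\rho=\sigma$, $a_\rho=a_r$ and $\Delta^{-\sigma}=0$. If $U_\sigma$ reaches $\rho$ before $0$, which has weight $S_p(r)/S_p(\rho)$, the bottom stays. Otherwise it reaches $0$, with weight $S_p(\rho-r)/S_p(\rho)$, and (8) applies from there, with $z=y$ and $h_\rho=h+y$.

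Now suppose that $h<\rho$, and let $h\le c<\rho$. If $U_\nu$ reaches $c$ before $c-\rho$, all heights met so far on that side lie in $(c-\rho,c]$. No rise $\rho$ has occurred, so $\hat A^\nu>c$ almost surely. If it reaches $c-\rho$ first, it makes a rise $\rho$ no later than it reaches $c$, so $\hat A^\nu\le c$. The first alternative, with the path stopped at $c$, has weight

$$\frac{S_p(\rho-c+x_\nu)}{S_p(\rho)}.\tag{9}$$

In the second alternative the path is at a new minimum on reaching $c-\rho$, so (8) applies. Let $J,R,z$ refer for the moment to the minimum and the rise on side $\nu$. Then

$$\mathbb E\big[e^{-pJ-\tilde pR};\hat A^\nu\le c,\ z\in dz\big]=\frac{S_p(c-x_\nu)}{S_p(\rho)}\,\frac{e^{-u_p(\rho)(z-\rho+c)}}{S_{\tilde p}(\rho)}\,\mathbf 1_{z>\rho-c}\,dz.\tag{10}$$

At $c=h$ this vanishes for $\nu=-\sigma$. For $\nu=\sigma$ it describes a move of the bottom with $a_\rho=a_r$ and $\Delta^{-\sigma}=0$.

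For $h<c<\rho$ we differentiate (10) in $c$, including the jump of the indicator. Put $y=z-\rho+c$ and use $C_p(w)S_p(\rho)-C_p(\rho)S_p(w)=S_p(\rho-w)$. The weight of $\hat A^\nu\in dc$ is

$$\frac{dc}{S_{\tilde p}(\rho)S_p(\rho)}\Big[S_p(c-x_\nu)\,\delta_0(dy)+\frac{S_p(\rho-c+x_\nu)}{S_p(\rho)}e^{-u_p(\rho)y}dy\Big].\tag{11}$$

Side $\nu$ carries the new bottom exactly when $\hat A^{-\nu}>c$. The other side is then stopped at $c$, so by independence (11) is multiplied by (9) for side $-\nu$. The new depth is $h_\rho=c+z=\rho+y$.

One case remains, $\hat A^\pm\ge\rho$. Letting $c\uparrow\rho$ in (9) shows that this is, almost surely, the event that both paths reach $\rho$ before $0$. Side $\sigma$ then completes its rise at height $\rho$. The other side does not, since its minimum is positive by (5). So the bottom stays, both ends are at height $\rho$, and $h_\rho=\rho$.

We collect these cases. Write $\bar h=h\wedge\rho$ and $e_\kappa^a(dh')=e^{-\kappa(h'-a)}\mathbf 1_{h'>a}\,dh'$. All expectations are conditional on the potential on $I_r$. When the bottom stays,

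$$K^0(h,dh'):=\mathbb E\big[e^{-p\Delta^\sigma-p'\Delta^{-\sigma}};\,b_\rho=b_r,\ h_\rho\in dh'\big]=\frac{S_p(r)\,S_{p'}(\bar h)}{S_p(\rho)\,S_{p'}(\rho)}\,\delta_{h\vee\rho}(dh').\tag{12}$$

When it moves to side $\nu$, define
$$K^1(h,dh'):=\mathbb E\big[e^{-pJ-\tilde pR-p'\Delta^{-\nu}-\theta z};\ b_\rho\ne b_r,\ \sigma_\rho=\nu,\ h_\rho\in dh'\big].$$
With $v=\rho-c$ and $\kappa=u_p(\rho)+\theta$ we obtain

$$\begin{aligned}K^1(h,\cdot)=\frac1{S_{\tilde p}(\rho)S_p(\rho)}\bigg[&\mathbf 1_{\nu=\sigma}\,S_p(\bar h-r)\,e^{-\theta(\rho-\bar h)}\,e_\kappa^{h\vee\rho}\\&+\int_0^{\rho-\bar h}\!dv\,e^{-\theta v}\frac{S_{p'}(v+x_{-\nu})}{S_{p'}(\rho)}\Big(S_p(\rho-v-x_\nu)\,\delta_\rho+\frac{S_p(v+x_\nu)}{S_p(\rho)}\,e_\kappa^\rho\Big)\bigg].\end{aligned}\tag{13}$$

These kernels depend on the past only through $(\sigma_r,h_r)$, and they determine the law of $(Z_\rho,h_\rho)$. Hence $(Z_r,h_r)$ is a Markov process.

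For $\theta=0$, the identity $S_p(\rho-w)C_p(\rho)+S_p(w)=S_p(\rho)C_p(\rho-w)$ gives the total mass

$$\int K^1=\frac1{S_{\tilde p}(\rho)C_p(\rho)}\bigg[\mathbf 1_{\nu=\sigma}S_p(\bar h-r)+\int_0^{\rho-\bar h}\frac{S_{p'}(v+x_{-\nu})}{S_{p'}(\rho)}\,C_p(\rho-v-x_\nu)\,dv\bigg].\tag{14}$$

As a check, when all Laplace variables vanish, (12) and the two terms (14) sum to one.

## 3 Probability Density Functions

The joint law at the levels $r_1<\dots<r_n$ is determined by the transforms

$$\Phi=\mathbb E\prod_{j=1}^n\mathbf 1\{\sigma_{r_j}=\nu_j\}\exp\big(-q_j|b_{r_j}|-p_j^+\xi_{r_j}^+-p_j^-\xi_{r_j}^-+\theta_jW(b_{r_j})\big),\tag{15}$$

with all parameters non-negative. Put $r_0=0$, and decompose according to the set $\mathcal M$ of indices $j$ with $b_{r_j}\ne b_{r_{j-1}}$. This set contains $1$ and every $j$ with $\nu_j\ne\nu_{j-1}$.

For $j\in\mathcal M$, let $Q_j$ be the sum of the $q_i$ from $i=j$ up to, but excluding, the next element of $\mathcal M$ (up to $n$ if there is none). Throughout that block $|b_{r_i}|=\xi_{r_{j-1}}^{\nu_j}+J_j$. In the exponent of (15), the increments $\Delta_j^\pm$ and $z_j$ of step $j$ therefore have coefficients $-P_j^\pm$ and $-\Theta_j$, where

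$$P_j^\pm=\sum_{i\ge j}p_i^\pm+\sum_{i\in\mathcal M,\ i>j,\ \nu_i=\pm}Q_i,\qquad\Theta_j=\sum_{i\ge j}\theta_i.\tag{16}$$

For $j\in\mathcal M$ there is also the term $-Q_jJ_j$. Define $K_j$ by taking $(r,\rho,\sigma,\nu)=(r_{j-1},r_j,\nu_{j-1},\nu_j)$ and

- $K_j=K^0$ with $(p,p')=(P_j^{\nu_j},P_j^{-\nu_j})$, if $j\notin\mathcal M$;
- $K_j=K^1$ with $(p,\tilde p,p',\theta)=(P_j^{\nu_j}+Q_j,\,P_j^{\nu_j},\,P_j^{-\nu_j},\,\Theta_j)$, if $j\in\mathcal M$.

The Markov property now gives the general formula

$$\boxed{\ \Phi=\sum_{\mathcal M}\int K_1(0,dh_1)\,K_2(h_1,dh_2)\cdots K_n(h_{n-1},dh_n).\ }\tag{17}$$

All the integrals can be done. Let $\kappa_i$, $i\in\mathcal M$, be the rates in (13). We may suppose them distinct, since the remaining cases follow by continuity in the $\theta_j$. We claim that after $j$ steps the measure in $h_j$ is a linear combination of $\delta_{r_j}$ and of the $e_{\kappa_i}^{r_j}$ with $i\le j$.

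Consider one step from $r$ to $\rho$. The part of $e_{\kappa'}^r$ lying above $\rho$ is $e^{-\kappa'(\rho-r)}e_{\kappa'}^\rho$. The kernel $K^0$ multiplies it by a constant. The kernel $K^1$ annihilates it if $\nu\ne\sigma$, and otherwise sends it to a multiple of

$$\int e_{\kappa'}^\rho(dh)\,e_\kappa^h=\frac{e_{\kappa'}^\rho-e_\kappa^\rho}{\kappa-\kappa'}.$$

The part of the measure on $[r,\rho]$ is sent to multiples of $\delta_\rho$ and $e_\kappa^\rho$. Their coefficients are integrals of exponentials of linear forms over an interval or a triangle, and so are elementary. This proves the claim.

Each $K_j$ thus acts as a matrix of size at most $n+1$ with elementary entries. The last integration replaces $\delta_{r_n}$ by $1$ and $e_\kappa^{r_n}$ by $1/\kappa$.

**One time.** Take the step from $0$ to $r$, with $\theta=0$ and all functions evaluated at $r$. We have
$$\int_0^rS_{p'}(v)S_p(r-v)\,dv=\frac{S_p-S_{p'}}{p-p'},\qquad\int_0^rS_p(v)S_{p'}(v)\,dv=\frac{C_pS_{p'}-S_pC_{p'}}{p-p'}.$$
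Hence, for either side, (13) becomes

$$\mu_{p,\tilde p,p'}=\frac1{(p-p')S_{\tilde p}}\Big[\Big(\frac1{S_{p'}}-\frac1{S_p}\Big)\delta_r+\frac{u_p-u_{p'}}{S_p}\,e^r_{u_p}\Big].\tag{18}$$

Its total mass is the joint transform of the position and both extremes:

$$\mathbb E\big[e^{-p|b_r|-\tilde p(\xi_r^\nu-|b_r|)-p'\xi_r^{-\nu}};\,\sigma_r=\nu\big]=\frac{1-C_{p'}/C_p}{(p-p')\,S_{\tilde p}\,S_{p'}}.\tag{19}$$

For $r=1$ and $\tilde p=p'=0$ this equals $(1-1/\cosh\sqrt p)/p$, the transform of Kesten's density
$$\frac4\pi\sum_{m\ge0}\frac{(-1)^m}{2m+1}e^{-(2m+1)^2\pi^2|x|/4}.$$

Similarly, (13) shows that the energy loss $z=-W(b_1)$ is $v+y$, where $(v,y)$ has law $2v[(1-v)\delta_0(dy)+ve^{-y}dy]\,dv$ with $0<v<1$. Its density is $4-2z-4e^{-z}$ for $z<1$ and $(2e-4)e^{-z}$ for $z>1$, in agreement with [10].

**Two times.** Let $q$ be conjugate to $|b_\rho|$ and write $S=S_q$, $C=C_q$. The bottom may stay, move on the same side, or change side. By (12) and (14), the three outcomes have masses

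$$\begin{aligned}G_0(h)&=\frac{r\bar h}{\rho^2},\\G_+(h)&=\frac1{\rho^2C(\rho)}\Big[\bar hS(\rho-r)+\frac{C(\rho-r)-C(\bar h-r)}q\Big],\\G_-(h)&=\frac1{\rho^2C(\rho)}\Big[rS(\rho-\bar h)+\frac{C(\rho-\bar h)-1}q\Big].\end{aligned}\tag{20}$$

The complete two-time front is therefore

$$\begin{aligned}\mathbb E\big[e^{-q_1|b_r|-q|b_\rho|};\,b_r>0,\ b_\rho>0\big]&=\int G_0\,d\mu_{q_1+q,0,0}+\int G_+\,d\mu_{q_1+q,q,0},\\\mathbb E\big[e^{-q_1|b_r|-q|b_\rho|};\,b_r>0,\ b_\rho<0\big]&=\int G_-\,d\mu_{q_1,0,q},\end{aligned}\tag{21}$$

together with its mirror image. This is the quantity studied by renormalization in [9]; we have not compared the two expressions term by term.

Since $\mu_{0,0,0}=\frac16\delta_r+\frac1{3r}e^r_{1/r}$, the $G_0$ term gives, with $\alpha=\rho/r$,
$$\mathbb P(b_\rho=b_r)=\frac{5-2e^{1-\alpha}}{3\alpha^2}.$$
This is the aging function of [9, 11].

## 4 First Passage Time Distributions

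Let $T(x)$ be the first time at which $X$ reaches $x$. The event $T(x)\le s$ says that the running maximum, or minimum, has reached $x$ by time $s$.

Summing (19) over the two sides gives $\mathbb Ee^{-p\xi_1^+}=\tanh\sqrt p/\sqrt p$. Hence $\xi_1^+$ has no atom, and
$$\mathbb P(\xi_1^+>x)=\frac8{\pi^2}\sum_{m\ge0}\frac{e^{-(2m+1)^2\pi^2x/4}}{(2m+1)^2},$$
which is the first passage law of [6]. By (6), for any non-zero $x_1,\dots,x_n$,

$$\Big\langle\prod_j\mathbf 1\{T(\lambda^2x_j)\le t^{r_j}\}\Big\rangle\ \longrightarrow\ \prod_j\mathbf 1\{\xi_{r_j}^{\operatorname{sgn}x_j}\ge|x_j|\}\tag{22}$$

in law. The zero-one law of [6] thus holds jointly, in real time, for any number of targets. The probability of the value one is determined by (17).

For $p'=p$ the right side of (19) is $r/(2S_{\tilde p}C_p)$. So the distances from the particle to the two ends of the visited interval, the one on its own side of the origin and the opposite one, are independent. Their transforms are $r/S_{\tilde p}(r)$ and $1/C_p(r)$. The span of the trajectory therefore satisfies

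$$\mathbb Ee^{-p(\xi_r^++\xi_r^-)}=\frac{2r\sqrt p}{\sinh2r\sqrt p},\qquad\mathbb P(\xi_r^++\xi_r^->x)=2\sum_{m\ge1}(-1)^{m+1}e^{-m^2\pi^2x/(4r^2)}.\tag{23}$$

For the maximum at two times we need $H_\sigma(h)=\mathbb E[e^{-p\Delta^+}\mid\sigma_r=\sigma,\,h_r=h]$. Add (12) to the two terms (14), with variable $p$ on the right side and $0$ on the left. With $S=S_p$ and $C=C_p$, the addition formulae give

$$\begin{aligned}H_+(h)&=\frac{S(r+\rho-\bar h)-S(r)+\bar hC(r)}{\rho\,C(\rho)},\\H_-(h)&=\frac{(\bar h-r)C(\rho)+S(\rho)-S(\bar h)+rC(\bar h)}{\rho\,C(\rho)}.\end{aligned}\tag{24}$$

Consequently, with $P=p_1+p$,

$$\mathbb Ee^{-p_1\xi_r^+-p\xi_\rho^+}=\int H_+\,d\mu_{P,P,0}+\int H_-\,d\mu_{0,0,P}.\tag{25}$$

As $p\to\infty$, $H_+$ tends to $0$, while $H_-$ tends to $(h-r)/\rho$ for $h<\rho$ and equals $1$ for $h\ge\rho$. Integrating against $\mu_{0,0,0}$ gives an aging law for records:

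$$\mathbb P(\xi_{\alpha r}^+=\xi_r^+)=\frac1{3\alpha},\qquad\alpha>1.\tag{26}$$

This is the limiting probability that the maximum makes no progress, on the scale $\log^2t$, between times $t$ and $t^\alpha$.

## 5 The Effect of a Weak Bias

For $\gamma\ne0$, the law of $W_\nu$ on $[0,x]$ has density $\exp(-\nu\gamma W_\nu(x)-\gamma^2x)$ with respect to the unbiased law. On each event $\{\sigma_r=\nu\}$ the ends of $I_r$ are two successive finite stopping times. We may therefore apply this formula at each end in turn.

By (4), $W_-(\xi_r^-)-W_+(\xi_r^+)=\sigma_r(h_r-r)$. Thus for any bounded functional $F$ of the potential on $I_r$,

$$\mathbb E_\gamma F=\mathbb E_0\Big[F\,e^{\gamma\sigma_r(h_r-r)-\gamma^2(\xi_r^++\xi_r^-)}\Big].\tag{27}$$

The density is a function of $(Z_r,h_r)$, so the biased process is also Markov. Taking $r=r_n$, we see that (17) needs only two changes:

- add $\gamma^2$ to $p_n^+$ and to $p_n^-$;
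- in the last integration, replace $e_\kappa^{r_n}$ by $1/(\kappa-\gamma\nu_n)$.

That integral converges because every rate satisfies $\kappa_i\ge u_{\gamma^2}(r_i)>|\gamma|$.

For example, put $k^2=q+\gamma^2$. Applying the rule to $\mu_{k^2,\gamma^2,\gamma^2}$ gives
$$\mathbb E_\gamma[e^{-qb_r};\,b_r>0]=\frac{\gamma^2}{q\sinh^2\gamma r}\Big(1-\frac{ke^{-\gamma r}}{k\cosh kr-\gamma\sinh kr}\Big),$$
the biased one-time front of [9]. Applying it to $\mu_{k^2,k^2,k^2}$ and summing over the two sides gives the span:

$$\mathbb E_\gamma e^{-q(\xi_r^++\xi_r^-)}=\frac{\gamma^2+qrk\coth kr}{k^2+q\sinh^2kr}.\tag{28}$$

## 6 Probabilistic Interpretation of Results

The interval $I_r$ may be pictured as the bed of a lake whose highest water level so far is $a_r$. While $h_r=r$, the water rises and both shores advance. When one shore opens onto a deeper basin, the particle falls into it and $h_r$ jumps above $r$. The level is then frozen, and only that shore advances until $r$ catches up with $h_r$. This is why a side and a depth are all the memory needed.

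For $\gamma=0$ and zero Laplace variables there is a further reduction. In $K^0+K^1$ the old exponential cancels, because
$$\frac r\rho\,e_{1/r}^\rho+\frac{\rho-r}{\rho^2}\cdot\frac{e_{1/r}^\rho-e_{1/\rho}^\rho}{1/\rho-1/r}=\frac r\rho\,e_{1/\rho}^\rho .$$
So, given the history of the pair $(\sigma_r,\mathbf 1\{h_r>r\})$, a positive excess $h_r-r$ is always exponential with mean $r$. The pair is therefore a four-state Markov chain in $\log r$.

Its rates follow by letting $\rho\downarrow r$ in (12) and (13). A frozen state returns to the rising state on the same side at rate $1$. A rising state passes to each of the two frozen states at rate $1$. On one side, the chain killed at a sign change has generator
$$\begin{pmatrix}-2&1\\1&-1\end{pmatrix}.$$
The leading eigenvalue is $-(3-\sqrt5)/2$, which reproduces the persistence exponent of [9, 12].

## 7 Conclusions and Perspectives

The one-time density and first passage law of [6] are marginals of a single Markov process, and all the finite-dimensional transforms of that process are elementary. This gives the joint law of position, energy and extremes at any number of times, for any weak bias and for any continuous potential with a Brownian scaling limit. The two-time front obtains a rigorous closed form. The laws (19), (23), (25), (26) and (28) appear to be new.

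Our results describe the leading order in the Sinai scaling regime. When the ratio of two times stays bounded, their rescaled positions coincide at this order, and the rare differences predicted in [9] at order $1/\log t$ are not captured. Particles with macroscopically different starting points are also not covered. The latter would require following several lakes as they merge.
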